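\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{rem}[lem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Sobolev spaces on simply connected planar domains:\\ Projections and isomorphic type}
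\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k\in\N$ and $1<p<\infty$. We show that the Sobolev space $W^k_p(\Omega)$ is isomorphic to $L_p$ for every simply connected planar domain $\Omega$ if and only if $k=1$ or $p=2$. In first order we construct a projection of $L_p(\Omega,\R^3)$ onto the pairs $(u,\nabla u)$ whose norm is bounded in terms of $p$ alone. Thus $W^1_p(\Omega)$ has an unconditional basis, however irregular the boundary is. For $k\geq2$ and $p\neq2$ we construct a Jordan domain for which $W^k_p(\Omega)$ is not even a quotient of $L_p$. On the other hand, the bounded approximation property holds for all orders. The positive results extend to finitely connected domains.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to decide when the Sobolev spaces over simply connected planar domains are isomorphic, as Banach spaces, to $L_p=L_p(0,1)$. Nothing is assumed about the boundary.\medskip

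Let $\Omega\subset\R^n$ be open, $k\in\N$ and $1<p<\infty$. The map
\[
J: u\mapsto(\partial^\alpha u)_{|\alpha|\leq k}
\]
identifies $W^k_p(\Omega)$ with a closed subspace of a vector-valued $L_p$-space. For $\Omega=\R^n$ the Bessel potential shows that $W^k_p(\Omega)$ is isomorphic to $L_p$. Pe{\l}czy\'nski and Wojciechowski proved that the same is true whenever $\Omega$ admits a bounded linear extension operator, cf.\ \cite{PW01,PW03}. Their work leaves open what happens without such an operator. The much weaker bounded approximation property has also mostly been studied under assumptions on the boundary, cf.\ \cite{ACPP}. An exception is the theorem of Roginskaya and Wojciechowski \cite{RW}, by which $W^1_1(\Omega)$ has this property for every bounded simply connected planar domain.

We solve the isomorphism problem for simply connected planar domains. The answer depends on the order of differentiation: by Corollary \ref{cor-main},
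\begin{equation}\label{intro-1}
W^k_p(\Omega)\cong L_p\ \text{ for every simply connected domain }\Omega\subset\R^2
\quad\Longleftrightarrow\quad k=1\ \text{ or }\ p=2.
\end{equation}

The positive half is contained in Theorem \ref{thm-pos}. There we prove that the range of $J$ is complemented if $k=1$, with a bound that is independent of the simply connected domain. The same theorem gives the bounded approximation property of $W^k_p(\Omega)$ for all $k$, which is the counterpart of \cite{RW} for $1<p<\infty$ and arbitrary order. Both statements hold for a larger class of open sets, namely those without small holes, cf.\ Definition \ref{def-holes}.

The proof localizes the problem and then splits it in two. The derivatives of highest order form a complemented subspace of $L_p$ for every $k$, cf.\ Theorem \ref{thm-grad}. What remains is a space of polynomials attached to the Whitney squares of $\Omega$. In Lemma \ref{lem-tree} we arrange these squares in a tree such that each branch is cut off from the rest of $\Omega$ close to its first square. Consequently, only the edges of this tree have to be taken into account. Reductions of Sobolev spaces to trees were used by Evans and Harris \cite{EH} for generalized ridged domains. For $k=1$ we arrive at a scalar problem on a weighted tree. It is a variant of the extension problem of Fefferman and Klartag \cite{FK}, which was recently solved by Jiang and Luli \cite{JL} and in \cite{PSE}.\medskip

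The negative half of \eqref{intro-1} is Theorem \ref{thm-neg}: if $k\geq2$ and $p\neq2$, there is a Jordan domain $\Omega$ such that $W^k_p(\Omega)$ is not isomorphic to any quotient of $L_p$. The domain is made of thin branching corridors. Along them the derivative of order $k-2$ behaves like a martingale whose increments are given by the derivative of order $k-1$. Khintchine's inequality then produces the norms
\begin{equation}\label{intro-2}
\Big(\sum_t|g_{t+1}-g_t|^p\Big)^{1/p}+\beta\Big(\sum_t|g_t|^2\Big)^{1/2},\qquad\beta>0,
\end{equation}
inside $W^k_p(\Omega)$. They are related to Rosenthal's spaces $X_p$, cf.\ \cite{Ros}, which are complemented in $L_p$ for $p>2$. In contrast, we show in Proposition \ref{prop-model} that the norms \eqref{intro-2} give an obstruction for every $p\neq2$. In view of Theorem \ref{thm-grad}, the failure is caused by the lower order terms of the Sobolev norm.\medskip

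Section \ref{sec-out} transfers the first order result to surfaces of bounded geometry and lists what our arguments do not cover.

\section{Preliminaries and notations}

\paragraph{\bf General notations.} All spaces are real. Throughout, $k\in\N=\{1,2,\dots\}$, $1<p<\infty$ and $q=p/(p-1)$. We write $a\lesssim b$ if $a\leq cb$, and $a\sim b$ if $a\lesssim b\lesssim a$. Unless stated otherwise, $c$ depends on $k$ and $p$ only. Squares have sides parallel to the axes. The side length of a square $Q$ is $\ell_Q$, and $\lambda Q$ is the concentric square of side $\lambda\ell_Q$. The mean of $f$ over a set $S$ is $f_S$, and $M$ is the Hardy--Littlewood maximal operator. By $\cP$ we denote the polynomials on $\R^2$ of degree at most $k-1$.

In a rooted tree, $v^+$ is the parent of the vertex $v$, and $u\succeq v$ means that $u=v$ or that $u$ is a descendant of $v$. For a function $h$ on the vertices we put $dh_v=h_v-h_{v^+}$. Sums involving $dh_v$ omit the root.\medskip

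\paragraph{\bf Banach spaces.} A Banach space $X$ is a {\it retract} of $Y$ with constant $\lambda$ if there are linear maps $A:X\to Y$ and $B:Y\to X$ with $BA=\Id$ and $\|A\|\|B\|\leq\lambda$. It has the {\it bounded approximation property} if the identity can be approximated on finite sets by finite rank operators of uniformly bounded norm. This property holds for $L_p$. It passes to retracts and to $\ell_p$-sums, with control of the bound.\medskip

\paragraph{\bf Sobolev spaces.} For a nonempty open set $\Omega\subset\R^2$ we use the norm
\[
\|u\|_{W^k_p(\Omega)}=\Big(\sum_{|\alpha|\leq k}\|\partial^\alpha u\|^p_{L_p(\Omega)}\Big)^{1/p},
\]
and we write $\nabla^ku=(\partial_1^{k-j}\partial_2^ju)_{j=0}^k$. A bounded projection onto the range of the isometry $J$ is called a {\it Sobolev projection}. It exists if and only if $J$ has a bounded linear left inverse.

\begin{lem}\label{lem-iso}
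If $W^k_p(\Omega)$ is a retract of $L_p$, then it is isomorphic to $L_p$.
\end{lem}

\begin{proof}
For a sufficiently fine lattice $\Gamma\subset\R^2$ there is $\chi\in C_c^\infty(\Omega)$ with $\sum_{\gamma\in\Gamma}\chi^2(\cdot+\gamma)=1$. The maps $f\mapsto\chi f$ and $u\mapsto\sum_\gamma(\chi u)(\cdot+\gamma)$ show that $W^k_p(\R^2/\Gamma)$ is a retract of $W^k_p(\Omega)$. The former space is isomorphic to $L_p$ by means of the Bessel potential. Since $L_p\cong\ell_p(L_p)$, Pe{\l}czy\'nski's decomposition method \cite[Theorem 2.2.3]{AK} gives the claim.
\end{proof}

\paragraph{\bf Whitney squares.} If $\Omega\neq\R^2$, then $\Omega$ is the union of a family $\cW$ of closed dyadic squares with disjoint interiors such that
\[
\diam Q\leq\dist(Q,\partial\Omega)\leq4\diam Q,
\]
cf.\ \cite[Chapter VI]{Ste}. The family is locally finite in $\Omega$, and the sides of touching squares differ by a factor of at most $4$. The squares $Q^*=\frac98Q$ lie in $\Omega$ and have bounded overlap. There is a partition of unity $\zeta_Q\in C_c^\infty(Q^*)$ with $0\leq\zeta_Q\leq1$ and $|\nabla\zeta_Q|\lesssim\ell_Q^{-1}$.\medskip

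\paragraph{\bf Inequalities.} Besides the maximal theorem and Mikhlin's multiplier theorem we need the following known facts.

\begin{lem}\label{lem-ineq}\hfill
\begin{enumerate}[(i)]
\item {\rm(Boman, cf.\ \cite{Boj})} For every family of squares, all $a_Q\geq0$ and $\lambda\geq1$,
\[
\Big\|\sum a_Q\one_{\lambda Q}\Big\|_{L_p(\R^2)}\leq c_{p,\lambda}\Big\|\sum a_Q\one_Q\Big\|_{L_p(\R^2)}.
\]
\item {\rm(Burkholder \cite{Bur})} If $(d_n)$ is a finite martingale difference sequence and $a_n\in[-1,1]$, then $\|\sum a_nd_n\|_{L_p}\leq(\max\{p,q\}-1)\|\sum d_n\|_{L_p}$.
\item {\rm(Khintchine)} If $\eps_n$ are independent random signs, then $\E|\sum\eps_na_n|^p\sim(\sum a_n^2)^{p/2}$.
\item {\rm(Rosenthal \cite{Ros})} If $\xi_n\geq0$ are independent and $\sigma\geq1$, then
\[
\E\Big(\sum\xi_n\Big)^\sigma\leq c_\sigma\Big(\Big(\sum\E\xi_n\Big)^\sigma+\sum\E\xi_n^\sigma\Big).
\]
\end{enumerate}
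\end{lem}

\section{Reduction to a tree of Whitney squares}\label{sec-red}

In this section $\Omega\neq\R^2$ is a simply connected domain. None of the constants depends on $\Omega$.

\subsection{The derivatives of highest order}

Let
\[
\cG^k_p(\Omega)=\{\nabla^kv\ |\ v\in W^k_{p,\mathrm{loc}}(\Omega)\}\cap L_p(\Omega,\R^{k+1}).
\]
This is the homogeneous Sobolev space modulo $\cP$. The orthogonal projection onto $\cG^k_2(\Omega)$ need not be bounded in $L_p$, so we construct a different one.

\begin{thm}\label{thm-grad}
There is a projection $P$ of $L_p(\Omega,\R^{k+1})$ onto $\cG^k_p(\Omega)$ with $\|P\|\lesssim1$.
\end{thm}

\begin{proof}
{\it Step 1: The annihilator.} For $\phi=(\phi_0,\dots,\phi_{k-1})$ put $\phi_{-1}=\phi_k=0$ and
\[
(D\phi)_j=\partial_2\phi_j-\partial_1\phi_{j-1},\qquad 0\leq j\leq k.
\]
Let $\mathcal N$ be the closure of $D\,C_c^\infty(\Omega,\R^k)$ in $L_q(\Omega,\R^{k+1})$. A field $F\in L_p(\Omega,\R^{k+1})$ annihilates $\mathcal N$ if and only if $\partial_2F_j=\partial_1F_{j+1}$ for $0\leq j<k$. This holds for $F=\nabla^kv$. Conversely, assume these equations. As $\Omega$ is simply connected, $(F_j,F_{j+1})=\nabla F'_j$ with $F_j'\in W^1_{p,\mathrm{loc}}(\Omega)$, and $F'$ satisfies the same equations with $k-1$ in place of $k$. By induction, $F=\nabla^kv$. Hence $\cG^k_p(\Omega)=\mathcal N^\perp$. It suffices to find a projection $S$ onto $\mathcal N$ with $\|S\|\lesssim1$, since then $P=\Id-S^*$ is as required.

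{\it Step 2: A Hardy inequality.} For $Q\in\cW$ let $B_Q\supset Q^*$ be a disc of radius $\sim\ell_Q$ centred at a point of $\partial\Omega$. No circle around this point is contained in $\Omega$. Hence every $w\in C_c^\infty(\Omega)$ has a zero on each such circle, and on the circle $|w|$ is bounded by the line integral of $|\nabla w|$. Integration gives
\[
|w_{Q^*}|\lesssim\ell_Q^{-1}\int_{B_Q}|\nabla w|,\qquad w\in C_c^\infty(\Omega).
\]
(This is a simple instance of the pointwise Hardy inequalities of \cite{Haj}.) By the Hahn--Banach theorem there is a functional $\lambda_Q$ on $L_1(B_Q,\R^2)$ of norm $\lesssim\ell_Q^{-1}$ such that $\lambda_Q(\nabla w)=w_{Q^*}$ for all these $w$.

{\it Step 3: The projection.} The symbol $d(\xi):\R^k\to\R^{k+1}$ of $D$ multiplies the polynomial $\sum a_jt^j$ by $\xi_2-\xi_1t$. It is therefore injective for $\xi\neq0$. By Mikhlin's theorem, the multiplier $a\mapsto\big((d^*d)^{-1}d^*a\big)\otimes\xi$ defines a bounded operator $K$ on $L_q(\R^2)$. It satisfies $KD\phi=\nabla\phi$ for test functions $\phi$, and its values have curl-free rows.

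Let $F\in L_q(\Omega,\R^{k+1})$ be extended by zero. Write $KF=\nabla v$ with $v\in W^1_{q,\mathrm{loc}}(\R^2,\R^k)$, and put
\[
w^Q=\zeta_Q\cdot\big(v-v_{Q^*}+\lambda_Q(\nabla v)\big),\qquad SF=\sum_{Q\in\cW}Dw^Q,
\]
where $\lambda_Q$ acts on each component. The functions $w^Q$ depend linearly on $F$. Poincar\'e's inequality and the bound for $\lambda_Q$ yield
\[
\|\nabla w^Q\|^q_{L_q}\lesssim\int_{Q^*}(M|\nabla v|)^q.
\]
Since the $Q^*$ have bounded overlap, the series converges in $L_q$ and $\|SF\|_{L_q}\lesssim\|F\|_{L_q}$. Each $w^Q$ has compact support in $\Omega$, so $SF\in\mathcal N$. If $F=D\phi$ with $\phi\in C_c^\infty(\Omega,\R^k)$, then $w^Q=\zeta_Q\phi$ and $SF=F$.
\end{proof}

\subsection{A spanning tree}

For the rest of this section let $\diam\Omega\leq1$. The corners of the Whitney squares are called {\it nodes}. They divide the sides into {\it segments}. Each segment is the intersection of exactly two squares, which are then called {\it adjacent}.

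\begin{lem}\label{lem-tree}
There are an absolute constant $c_0\geq1$ and a rooted tree $\cT$ with vertex set $\cW$, whose edges join adjacent squares, such that the following holds. For every $Q$ other than the root, the boundary relative to $\Omega$ of
\[
S_Q=\bigcup_{Q'\succeq Q}Q'
\]
is contained in $c_0Q$.
\end{lem}

\begin{proof}
{\it Step 1: Short rays to the boundary.} Consider the graph formed by the nodes and segments. For a node $z$ let $\tau(z)$ be the infimum of the Euclidean lengths of all infinite walks that start at $z$ and eventually leave every compact subset of $\Omega$. We claim that
\begin{equation}\label{eq-tau}
\dist(z,\partial\Omega)\leq\tau(z)\leq c\,\dist(z,\partial\Omega)
\end{equation}
with an absolute constant $c$. The first inequality is clear. Let $z^*\in\partial\Omega$ be closest to $z$. On the interval $[z,z^*)$ we have $\dist(x,\partial\Omega)=|x-z^*|$. Thus, for every $n\geq0$, the part where $2^{-n-1}\leq|x-z^*|/|z-z^*|\leq2^{-n}$ meets a bounded number of squares, all of side comparable to $2^{-n}|z-z^*|$. The boundaries of all these squares form an infinite connected subgraph that contains $z$ and has total length at most $c|z-z^*|$. It contains an infinite simple path starting at $z$, which proves \eqref{eq-tau}.

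The number $\tau(z)$ is the minimum of $|z-z'|+\tau(z')$ over the neighbours $z'$ of $z$. Choose a minimizing $z'$ and call it the successor of $z$. Let $\cF$ be the set of all segments that join a node to its successor. Following successors from $z$ gives an infinite simple path in $\cF$ of length at most $\tau(z)$, the {\it ray} of $z$.

At every node exactly one segment of $\cF$ leads to a smaller value of $\tau$, and all other segments of $\cF$ lead to larger values. Hence $\tau$ cannot attain a maximum on a cycle or on a two-sided infinite simple path in $\cF$. But along such a path $\tau$ tends to $0$ in both directions, by \eqref{eq-tau} and since $\Omega$ is bounded. So $\cF$ contains neither cycles nor two-sided infinite simple paths.

{\it Step 2: The dual tree.} Join two adjacent squares by an edge of $\cT$ if their common segment is not in $\cF$. Suppose that $\cT$ is disconnected. The segments that separate one component from the other squares form a nonempty subset of $\cF$ in which every node has even degree. Such a set contains a cycle or a two-sided infinite simple path. This is impossible, so $\cT$ is connected.

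Let $e\notin\cF$ be a segment, and let $\Gamma_e$ be the sum modulo $2$ of $e$ and the rays of its two endpoints. Every node has even degree in $\Gamma_e$. In other words, $\Gamma_e$ is a $1$-cocycle modulo $2$ of the dual cell decomposition of $\Omega$. As $\Omega$ is simply connected, it is a coboundary. This means that the squares can be coloured with two colours such that adjacent squares have different colours precisely when their common segment lies in $\Gamma_e$. Since $\Gamma_e\setminus\cF=\{e\}$, the edge of $\cT$ corresponding to $e$ is the only one between the two colours. Thus the removal of any edge disconnects $\cT$, and $\cT$ is a tree.

Choose any root. If $e=Q\cap Q^+$, then $S_Q$ is one of the two colour classes, and its relative boundary is $\Gamma_e$. By \eqref{eq-tau}, the rays of the endpoints of $e$ have length at most a constant multiple of $\ell_Q$. Hence $\Gamma_e\subset c_0Q$.
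\end{proof}

\begin{rem}
Step 2 is the classical duality between spanning trees of a planar graph and of its dual. The lemma may be viewed as a discrete form of the separation property of Buckley and Koskela \cite{BK}. The set $S_Q$ itself can be much larger than $Q$.
\end{rem}

\subsection{The discrete space}

Fix the tree $\cT$ of Lemma \ref{lem-tree} and denote its root by $Q_0$.

\begin{defi}\label{def-X}
For $h=(h_Q)_{Q\in\cW}$ with $h_Q\in\cP$ put
\[
[h]^p=\sum_Q\ell_Q^{-kp}\|dh_Q\|^p_{L_p(Q)},\qquad
\|h\|^p=\sum_Q\|h_Q\|^p_{W^k_p(Q)}+[h]^p.
\]
The space $X^k_p$ consists of all $h$ with $\|h\|<\infty$.
\end{defi}

For $v\in W^k_{p,\mathrm{loc}}(\Omega)$ let $(\Pi v)_Q\in\cP$ be the polynomial that has the same integrals over $Q$ against $\cP$ as $v$. To go back from the tree to the domain, choose $\chi_Q\in C_c^\infty(3c_0Q)$ with $\chi_Q=1$ on $2c_0Q$ and $|\partial^\alpha\chi_Q|\lesssim\ell_Q^{-|\alpha|}$ for $|\alpha|\leq k$, and put
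\[
\Ex h=h_{Q_0}+\sum_Q(1-\chi_Q)\one_{S_Q}\,dh_Q .
\]
By Lemma \ref{lem-tree} every term is smooth in $\Omega$. The sum is locally finite, since each square has finitely many ancestors.

\begin{prop}\label{prop-red}
The operators $\Pi:W^k_p(\Omega)\to X^k_p$ and $\Ex:X^k_p\to W^k_p(\Omega)$, as well as
\[
R:\cG^k_p(\Omega)\to W^k_p(\Omega),\qquad R(\nabla^kv)=v-\Ex\Pi v,
\]
are well defined and have norm $\lesssim1$. Moreover, $[\Pi v]\lesssim\|\nabla^kv\|_{L_p(\Omega)}$, and
\begin{equation}\label{eq-split}
u=R(\nabla^ku)+\Ex\Pi u,\qquad u\in W^k_p(\Omega).
\end{equation}
In particular, $W^k_p(\Omega)$ is a retract of $\cG^k_p(\Omega)\oplus X^k_p$ with constant $\lesssim1$.
\end{prop}

\begin{proof}
Let $|\alpha|\leq k$. Summing $dh$ along the tree gives, almost everywhere,
\[
\partial^\alpha\Ex h=\sum_Q\one_Q\,\partial^\alpha h_Q-\sum_Q\one_{S_Q}\,\partial^\alpha(\chi_Q\,dh_Q).
\]
As $dh_Q\in\cP$, we have $|\partial^\alpha(\chi_Q\,dh_Q)|\lesssim\ell_Q^{-|\alpha|-2/p}\|dh_Q\|_{L_p(Q)}\one_{3c_0Q}$. Lemma \ref{lem-ineq}(i) and $\ell_Q\leq1$ imply
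\begin{equation}\label{eq-Ex}
\Big\|\partial^\alpha\Ex h-\sum_Q\one_Q\,\partial^\alpha h_Q\Big\|_{L_p(\Omega)}\lesssim[h].
\end{equation}
Up to similarity, the interiors of the sets $Q\cup Q^+$ form a finite family of Lipschitz domains. Poincar\'e's inequality therefore gives
\[
\|\partial^\alpha(v-(\Pi v)_Q)\|_{L_p(Q)}\lesssim\ell_Q^{k-|\alpha|}\|\nabla^kv\|_{L_p(Q)},\qquad
\|d(\Pi v)_Q\|_{L_p(Q)}\lesssim\ell_Q^k\|\nabla^kv\|_{L_p(Q\cup Q^+)}.
\]
Each square has a bounded number of children, so summation yields
\begin{equation}\label{eq-Pi}
[\Pi v]+\Big\|\partial^\alpha v-\sum_Q\one_Q\,\partial^\alpha(\Pi v)_Q\Big\|_{L_p(\Omega)}\lesssim\|\nabla^kv\|_{L_p(\Omega)}.
\end{equation}
All bounds follow from \eqref{eq-Ex} and \eqref{eq-Pi}. The operator $R$ is well defined because $\Ex\Pi v=v$ for $v\in\cP$, and \eqref{eq-split} is its definition.
\end{proof}

\section{Sobolev projections and the approximation property}

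\subsection{Spaces on trees}

The next lemma is a variant of the extension theorem for weighted trees in \cite{JL} and \cite{PSE}. The approach in \cite{JL} is also based on martingales. We include a short proof of the version we need.

\begin{lem}\label{lem-mart}
Let $V$ be a locally finite rooted tree with weights $m_v>0$ on the vertices and $w_v>0$ on the edges $e_v=\{v^+,v\}$. Let $X$ be the space of all $h:V\to\R$ with
\[
\|h\|^p=\sum_vm_v|h_v|^p+\sum_vw_v|dh_v|^p<\infty.
\]
Then the map $h\mapsto(h,dh)$ from $X$ into $\ell_p(m)\oplus_p\ell_p(w)$ has a linear left inverse of norm at most $\max\{p,q\}-1$.
\end{lem}

\begin{proof}
First let $V$ be finite. Let $\xi$ minimize $\|\xi\|$ among all functions with value $1$ at the root. By uniqueness, $\xi=|\xi|$. Varying $\xi$ by the indicator function of $\{u\succeq v\}$ gives
\[
w_v|d\xi_v|^{p-2}d\xi_v=-\varphi_v,\qquad\text{where}\quad\varphi_v=\sum_{u\succeq v}m_u\xi_u^{p-1}.
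\]
So $d\xi\leq0$. If $\xi_v=0<\xi_{v^+}$, then $\xi$ vanishes at all $u\succeq v$, whence $\varphi_v=0$ and $d\xi_v=0$, which is absurd. Thus $\xi>0$ and $d\xi<0$ everywhere.

On the set $I$ of all vertices and edges define a measure by $\mu(v)=m_v\xi_v^p$ and $\mu(e_v)=w_v|d\xi_v|^p=-\varphi_v\,d\xi_v$. Division by $(\xi,d\xi)$ is an isometry of $\ell_p(m)\oplus_p\ell_p(w)$ onto $L_p(I,\mu)$. It maps $(h,dh)$ to the function $g$ given by $g(v)=h_v/\xi_v$ and $g(e_v)=dh_v/d\xi_v$. Let $Y$ be the space of all these $g$. Put
\[
D_v=\{u\ |\ u\succeq v\}\cup\{e_u\ |\ u\succ v\},\qquad D_v'=D_v\cup\{e_v\}.
\]
Summation by parts shows that for $g\in Y$
\[
\int_{D_v}g\,d\mu=\sum_{u\succeq v}m_u\xi_u^{p-1}h_u-\sum_{u\succ v}\varphi_u\,dh_u=\varphi_vh_v,\qquad\int_{D_v'}g\,d\mu=\varphi_vh_{v^+}.
\]
The choice $h=\xi$ gives the measures of $D_v$ and $D_v'$. It follows that $g\in Y$ has the same mean $h_v/\xi_v$ over $D_v$, over $\{v\}$, and over $D_u'$ for each child $u$ of $v$.

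Starting from the trivial partition of $I$, we alternate two refinements. In the odd steps, each atom $D_v$ is split into $\{v\}$ and the sets $D'_u$ of its children. In the even steps, each atom $D'_u$ is split into $\{e_u\}$ and $D_u$. We have just seen that for $g\in Y$ the martingale differences of all odd steps vanish. The space of all functions with this property has dimension $|V|$: there is one dimension for the constants and one for each edge. Hence it equals $Y$. Deleting the odd martingale differences is therefore a projection onto $Y$, and Lemma \ref{lem-ineq}(ii) bounds its norm.

If $V$ is infinite, apply this to the first $n$ generations and take the vertexwise limit of the resulting left inverses along a free ultrafilter. Fatou's lemma preserves the bound.
\end{proof}

For higher orders a weaker statement remains true.

\begin{lem}\label{lem-bap}
The space $X^k_p$ of Definition \ref{def-X} has the bounded approximation property, with a bound depending only on $k$.
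\end{lem}

\begin{proof}
Let $\|h\|^p_Q$ be the part of $\|h\|^p$ that comes from the vertices $Q'\succeq Q$ and from the edges between them. For $\pi\in\cP$ put $|\pi|_Q=\inf\{\|h\|_Q\ |\ h_Q=\pi\}$. This is a norm on $\cP$; it is finite because $\Omega$ is bounded and $h$ may be constant. Let $n=\dim\cP$. Choose an Auerbach basis for $|\cdot|_Q$ and extend each of its elements to the subtree with norm at most $2$. By linearity we obtain an extension map $\Phi_Q$ with $(\Phi_Q\pi)_Q=\pi$ and $\|\Phi_Q\pi\|_Q\leq2n|\pi|_Q$.

Let $T_jh$ be equal to $h$ on the generations before the $j$-th, and equal to $\Phi_Qh_Q$ on the subtree of each $Q$ in generation $j$. Then $T_j$ has finite rank, and
\[
\|T_jh-h\|^p\leq(2n+1)^p\sum_{Q\text{ in generation }j}\|h\|_Q^p .
\]
The last sum is at most $\|h\|^p$ and tends to $0$ as $j\to\infty$.
\end{proof}

\subsection{Localization}

\begin{defi}\label{def-holes}
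A nonempty open set $\Omega\subset\R^2$ has {\it no small holes} if there is $\delta\in(0,1]$ such that every connected component of $\R^2\setminus\Omega$ has diameter larger than $\delta$.
\end{defi}

\begin{ex}\label{ex-holes}
Every simply connected domain has no small holes, with $\delta=1$. A finitely connected domain has no small holes once its isolated boundary points are added to it. This does not change $W^k_p(\Omega)$, as the characterization by absolute continuity on lines shows. Hence the following theorem applies to all finitely connected domains.
\end{ex}

\begin{thm}\label{thm-pos}
Let $\Omega\subset\R^2$ have no small holes, and let $1<p<\infty$.
\begin{enumerate}[(i)]
\item The space $W^1_p(\Omega)$ admits a Sobolev projection whose norm is bounded in terms of $p$ and $\delta$. It is isomorphic to $L_p$ and therefore has an unconditional basis.
\item The space $W^k_p(\Omega)$ has the bounded approximation property for every $k\in\N$.
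\end{enumerate}
\end{thm}

\begin{proof}
{\it Step 1:} Let $\Omega$ be simply connected with $\diam\Omega\leq1$. Then (ii) follows from Proposition \ref{prop-red}, Theorem \ref{thm-grad} and Lemma \ref{lem-bap}, with a bound independent of $\Omega$.

Let $k=1$. The space $X^1_p$ is that of Lemma \ref{lem-mart} with $m_Q=\ell_Q^2$ and $w_Q=\ell_Q^{2-p}$. Let $L_\cT$ be the corresponding left inverse. Given $(f,F)\in L_p(\Omega)\oplus L_p(\Omega,\R^2)$, write $PF=\nabla v$ and put
\[
L_\Omega(f,F)=R(PF)+\Ex L_\cT\big((f_Q)_{Q\in\cW},\,d\Pi v\big).
\]
Here $d\Pi v$ depends only on $\nabla v$, and $\sum\ell_Q^2|f_Q|^p\leq\|f\|_{L_p}^p$. By Proposition \ref{prop-red}, $L_\Omega$ is a linear map into $W^1_p(\Omega)$ of norm $\lesssim1$. If $(f,F)=(u,\nabla u)$, the argument of $L_\cT$ is $(\Pi u,d\Pi u)$, and \eqref{eq-split} gives $L_\Omega(u,\nabla u)=u$.

{\it Step 2:} In the general case cover $\R^2$ by lattice translates $C_i$ of an open square of diameter $\delta$, and let $\chi_i\in C_c^\infty(C_i)$ be a partition of unity consisting of translates of one function. Let $U_{ij}$ be the components of $\Omega\cap C_i$. They are simply connected. Indeed, the interior of a Jordan curve in $U_{ij}$ lies in $C_i$. If it contained a point outside $\Omega$, it would contain a whole component of $\R^2\setminus\Omega$, which is too large.

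Consider the maps
\[
u\mapsto(u|_{U_{ij}})_{i,j}\qquad\text{and}\qquad(u_{ij})_{i,j}\mapsto\sum_{i,j}\chi_i\one_{U_{ij}}u_{ij}.
\]
Since the $C_i$ have bounded overlap, they exhibit $W^k_p(\Omega)$ as a retract of the $\ell_p$-sum of the spaces $W^k_p(U_{ij})$, with a constant depending on $k$, $p$ and $\delta$. Together with Step 1 this proves (ii). Moreover, for $k=1$,
\[
(f,F)\mapsto\sum_{i,j}\chi_i\one_{U_{ij}}L_{U_{ij}}\big(f|_{U_{ij}},F|_{U_{ij}}\big)
\]
is a bounded left inverse of $J$. Lemma \ref{lem-iso} now gives $W^1_p(\Omega)\cong L_p$, and the Haar system is an unconditional basis of $L_p$.
\end{proof}

\section{Counterexamples in higher order}\label{sec-neg}

Throughout this section $k\geq2$ and $p\neq2$. We first isolate a property of Banach spaces that no quotient of $L_p$ can have. Then we realize it on a tree of intervals, and finally on a planar domain.

\subsection{The model spaces}

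\begin{defi}
For an integer $T\geq3$ and $\beta>0$ let $G_{T,\beta}$ be $\R^T$ with the norm given by
\[
\|g\|^p=\sum_{t=1}^{T-1}|g_{t+1}-g_t|^p+\beta^p\Big(\sum_{t=1}^Tg_t^2\Big)^{p/2},
\]
and let $G^0_{T,\beta}$ be the subspace where $g_1=g_T=0$. A Banach space $W$ {\it carries} $G_{T,\beta}$ with constant $\lambda$ if there are linear maps $A:G^0_{T,\beta}\to W$ and $B:W\to G_{T,\beta}$ with $BAg=g$ and $\|A\|\|B\|\leq\lambda$.
\end{defi}

\begin{prop}\label{prop-model}
If $W$ carries all spaces $G_{T,\beta}$ with one constant $\lambda$, then $W$ is not isomorphic to a quotient of $L_p$.
\end{prop}

\begin{proof}
Otherwise there is an isomorphic embedding $\iota:W^*\to L_q$. In this proof the constants depend on $p$, $\lambda$ and $\iota$ only. We normalize $\|B\|\leq1$ and $\|A\|\leq\lambda$, and we put $\sigma=q/2$.

{\it Step 1: Test functionals.} Let $N,J\in\N$, and let $m=m_1>\dots>m_J\geq4$ be integers dividing $m$. Let $T=Nm+1$ and $\beta>0$. Define $b_j,n_j>0$ by
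\[
b_j=\beta\,m_j\,m^{\frac12-\frac1p}=n_j^{\frac1p-\frac12}.
\]
With $s_j(\nu)=\sin(2\pi\nu/m_j)$ consider the functionals
\[
\phi_{ij}(g)=m^{-1/q}\sum_{\nu=1}^ms_j(\nu)\big(g_{(i-1)m+\nu+1}-g_{(i-1)m+\nu}\big),\qquad1\leq i\leq N,\quad1\leq j\leq J,
\]
on $G_{T,\beta}$. Let $S\subset\{1,\dots,N\}$ and $\phi=\sum_{i\in S}\pm\phi_{ij}$ with arbitrary signs. H\"older's inequality gives $\|\phi\|\leq|S|^{1/q}$. Since $s_j(0)=s_j(m)=0$ and $|s_j(\nu)-s_j(\nu-1)|\leq2\pi/m_j$, summation by parts gives
\[
|\phi(g)|\leq2\pi\,m^{-1/q}m_j^{-1}(|S|m)^{1/2}\Big(\sum g_t^2\Big)^{1/2}\leq2\pi|S|^{1/2}b_j^{-1}\|g\|.
\]
For a lower bound let $g_1=0$, and let $g$ have the increments $\pm m^{-1/p}s_j(\nu)$ in the blocks $i\in S$, with the signs of $\phi$, and increments $0$ elsewhere. As $s_j$ has sum zero over each period, $g\in G^0_{T,\beta}$. Moreover, $g$ vanishes outside these blocks and $|g_t|\leq m^{-1/p}m_j$. Hence
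\[
\phi(g)=|S|/2,\qquad\|g\|\leq|S|^{1/p}+b_j|S|^{1/2}.
\]
From $\phi(g)/(\lambda\|g\|)\leq\|B^*\phi\|\leq\|\phi\|$ we conclude that $\|B^*\phi\|\sim\min\{|S|^{1/q},|S|^{1/2}b_j^{-1}\}$.

Put $h_{ij}=(\iota B^*\phi_{ij})^2$. We average over the signs, apply Khintchine's inequality and use $b_j^{-q}=n_j^{1-\sigma}$. This yields
\begin{equation}\label{eq-col}
\int\Big(\sum_{i\in S}h_{ij}\Big)^\sigma\sim\min\big\{|S|,\ |S|^\sigma n_j^{1-\sigma}\big\}.
\end{equation}
Suppose that $1\leq n_j\leq N$, and put $\theta_j=n_j/N$. Let $S$ be a random set containing each $i$ independently with probability $\theta_j$. Then $\E|S|=n_j$ and $\E|S|^2\leq2n_j^2$. By the Paley--Zygmund inequality, $|S|\geq n_j/2$ with probability at least $1/8$. So \eqref{eq-col} implies
\begin{equation}\label{eq-rand}
\int\E\Big(\sum_{i\in S}h_{ij}\Big)^\sigma\gtrsim n_j=\theta_jN.
\end{equation}

{\it Step 2: The case $p<2$.} Here $\sigma>1$. Take $J=1$ and $m=4$. For given $n\in[1,N]$ choose $\beta$ such that $n_1=n$. By \eqref{eq-rand}, Lemma \ref{lem-ineq}(iv) and \eqref{eq-col},
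\[
n\lesssim\theta_1^\sigma\int\Big(\sum_ih_{i1}\Big)^\sigma+\theta_1\sum_i\int h_{i1}^\sigma\lesssim n^\sigma N^{1-\sigma}+n^{2-\sigma}.
\]
Letting first $N\to\infty$ and then $n\to\infty$ gives a contradiction.

{\it Step 3: The case $p>2$.} Now $\sigma<1$. The vectors $s_j\in\R^m$ are orthogonal and $q<2$. Hence $\|\sum_j\pm s_j\|_{\ell_q}\leq m^{1/q}J^{1/2}$, and thus $\|\sum_j\pm\phi_{ij}\|\leq J^{1/2}$. As in Step 1 it follows that
\begin{equation}\label{eq-row}
\int\Big(\sum_{j=1}^Jh_{ij}\Big)^\sigma\lesssim J^\sigma,\qquad1\leq i\leq N.
\end{equation}
Take $m_j=4L^{J-j}$ with an integer $L\geq2$, and choose $\beta$ such that $b_1=1$. Then $n_j=\Lambda^{j-1}$ with $\Lambda=L^{2p/(p-2)}$. Let $N\geq n_J$ and $Y_j=\sum_ih_{ij}^\sigma$. By \eqref{eq-col},
\begin{equation}\label{eq-Y}
\int Y_j\lesssim N,\qquad\int\Big(\sum_ih_{ij}\Big)^\sigma\lesssim N\theta_j^{1-\sigma}.
\end{equation}
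Let $K>1$. At a given point of $(0,1)$ we call the pair $(i,j)$ {\it small} if $h_{ij}^\sigma\leq\theta_jY_j/K$, {\it large} if $h_{ij}^\sigma>K\theta_jY_j$, and {\it medium} otherwise. In the next sums $j$ is fixed.

There are at most $1/(K\theta_j)$ large pairs. By H\"older's inequality and \eqref{eq-Y},
\[
\int\sum_{\rm large}h_{ij}^\sigma\leq(K\theta_j)^{\sigma-1}\int\Big(\sum_ih_{ij}\Big)^\sigma\lesssim K^{\sigma-1}N.
\]
For the small pairs we have $\sum_{\rm small}h_{ij}\leq(\theta_jY_j/K)^{1/\sigma-1}Y_j$. Since $x\mapsto x^\sigma$ is subadditive and concave,
\[
\E\Big(\sum_{i\in S}h_{ij}\Big)^\sigma\leq\theta_j\sum_{\rm not\ small}h_{ij}^\sigma+\Big(\theta_j\sum_{\rm small}h_{ij}\Big)^\sigma\leq\theta_j\sum_{\rm not\ small}h_{ij}^\sigma+K^{\sigma-1}\theta_jY_j.
\]
We integrate and compare with \eqref{eq-rand}. It follows that there are $K$ and $c_1>0$, independent of $J$, $L$ and $N$, such that
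\begin{equation}\label{eq-med}
\int\sum_{\rm medium}h_{ij}^\sigma\geq c_1N,\qquad1\leq j\leq J.
\end{equation}

Call a medium pair $(i,j)$ {\it final} if no pair $(i,j')$ with $j'>j$ is medium. For each $j'$ there are at most $K/\theta_{j'}$ medium pairs. So, for fixed $j$, the number of medium pairs that are not final is at most $\sum_{j'>j}K/\theta_{j'}\leq K/((\Lambda-1)\theta_j)$. Their contribution to the integrand in \eqref{eq-med} is at most $K^2Y_j/(\Lambda-1)$. By \eqref{eq-Y} we can fix $L$ so large that the final pairs alone contribute at least $c_1N/2$ to \eqref{eq-med}. At every point and for every $i$ there is at most one final pair $(i,j)$. Summing over $j$ and using \eqref{eq-row}, we get
\[
\frac{c_1}2NJ\leq\sum_{i=1}^N\int\Big(\sum_{j=1}^Jh_{ij}\Big)^\sigma\lesssim NJ^\sigma.
\]
This is false for large $J$.
\end{proof}

\begin{rem}
Step 2 involves a single frequency and only sees an intersection of $\ell_p$ with a multiple of $\ell_2$. Arguments of this kind are familiar from the study of symmetric sequences in $L_q$, cf.\ \cite{Ros,JMST}. For $p>2$ such intersections are Rosenthal's spaces and give no obstruction. This is why Step 3 needs many frequencies. The passage to disjoint supports there is in the spirit of Kadec and Pe{\l}czy\'nski \cite{KP}.
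\end{rem}

\subsection{A tree of intervals}

Fix $T$ and $\beta$. Let $V$ be the binary tree of all words $v=(\eps_1,\dots,\eps_t)\in\{-1,1\}^t$ of length $|v|=t\leq T$. Its root is the empty word $\varnothing$. Put
\[
a_v=\eps_1+\dots+\eps_t,\qquad x_t=(-1)^t(2T+4-t)\quad(0\leq t\leq T+1).
\]
To a word $v$ of length $t$ we attach the closed interval $I_v$ with {\it start} $x_t$ and {\it end} $x_{t+1}$. Let $0<r<1$. The subinterval $H_v=[a_v-r,a_v+r]$ is called the {\it hinge}; its distance from both endpoints is at least $2$. If $t=T$, the part $Z_v$ of $I_v$ between the hinge and the end is called the {\it tail}. We define weights on $I_v$ by
\[
\rho_v=\begin{cases}
2^{-t}\,r^{kp+p-1}&\text{on }H_v,\\
2^{-T}\beta^p\,|Z_v|^{-1}\,r^{(k-2)p}&\text{on }Z_v\text{, if }t=T,\\
r^{(k-1/2)p}&\text{on the remaining, {\it rigid}, part of }I_v.
\end{cases}
\]

\begin{defi}
The space $\cK_r$ consists of all families $f=(f_v)_{v\in V}$ with $f_v\in W^k_p(I_v)$ such that, at the end of $I_v$, the derivatives of $f_v$ of order at most $k-1$ agree with those of $f_w$ for both children $w$ of $v$. It is normed by
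\[
\|f\|^p=\sum_{v\in V}\sum_{l=0}^kr^{-lp}\int_{I_v}|f_v^{(l)}|^p\rho_v\,dx .
\]
\end{defi}

\begin{lem}\label{lem-wire}
For all sufficiently small $r$, depending on $T$, $\beta$, $k$ and $p$, there are linear maps $A:G^0_{T,\beta}\to\cK_r$ and $B:\cK_r\to G_{T,\beta}$ with $BAg=g$ and $\|A\|,\|B\|\lesssim1$. Every $f=Ag$ is smooth and satisfies $f_\varnothing=0$. Within distance $1$ of the end of $I_v$, the function $f_v$ and the functions $f_w$ of the children of $v$ coincide with one polynomial $P_v$, which depends linearly on $g$.
\end{lem}

\begin{proof}
The symbols $O(\cdot)$ and $o(1)$ refer to $r\to0$ with $T$ and $\beta$ fixed. They are uniform on the unit balls under consideration.

{\it Step 1: The map $A$.} Let $g\in G^0_{T,\beta}$ with $\|g\|\leq1$, and set $g_{T+1}=0$. Define $P_\varnothing=0$ and
\[
P_v(x)=P_{v^+}(x)+(g_{t+1}-g_t)\frac{(x-a_v)^{k-1}}{(k-1)!},\qquad t=|v|\geq1.
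\]
By induction,
\[
P_v^{(k-1)}=g_{t+1},\qquad P_v^{(k-2)}(a_v)=\eps_1g_1+\dots+\eps_tg_t.
\]
Fix a smooth function $\chi$ with $\chi=0$ on $(-\infty,-1]$ and $\chi=1$ on $[1,\infty)$. Put $f_\varnothing=0$ and
\[
f_v(x)=P_{v^+}(x)+\chi\big(\pm(x-a_v)/r\big)\big(P_v(x)-P_{v^+}(x)\big),
\]
where the sign is chosen such that $f_v=P_v$ near the end of $I_v$. This defines $Ag=f\in\cK_r$. All derivatives of $f_v$ of order less than $k$ are $O(1)$. The derivative $f_v^{(k)}$ vanishes outside the hinge, and on the hinge $|f_v^{(k)}|\lesssim|g_{t+1}-g_t|/r$.

Consequently, the rigid parts contribute $O(r^{p/2})$ to $\|f\|^p$. The hinge $H_v$ contributes at most $c\,2^{-t}|g_{t+1}-g_t|^p+o(1)$. On a tail, $f_v$ is a polynomial of degree at most $k-2$, and the contribution is $2^{-T}\beta^p|\sum_s\eps_sg_s|^p+o(1)$. Khintchine's inequality now gives $\|Ag\|^p\leq c+o(1)$.

{\it Step 2: The map $B$.} Let $f\in\cK_r$ with $\|f\|\leq1$. Let $\lambda_v$ be the affine function tangent to $f_v^{(k-2)}$ at the end of $I_v$, and let $\gamma_v$ be its slope. We define $Bf=g$ by
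\[
g_{t+1}=2^{-t}\sum_{|v|=t}\gamma_v,\qquad0\leq t\leq T-1.
\]
Clearly $BA=\Id$ on $G^0_{T,\beta}$.

By the choice of the weights, the $L_p$-norm of $f_v^{(k)}$ outside the hinge is $o(1)$. For the numbers $e_v=\int_{H_v}|f_v^{(k)}|$, H\"older's inequality gives $\sum_v2^{-|v|}e_v^p\leq2^{p-1}$. If $v\neq\varnothing$, then $\lambda_{v^+}$ is tangent to $f_v^{(k-2)}$ at the start of $I_v$. Hence $|\gamma_v-\gamma_{v^+}|\leq e_v+o(1)$, and Jensen's inequality yields
\begin{equation}\label{eq-B1}
\sum_{t=1}^{T-1}|g_{t+1}-g_t|^p\leq2^{p-1}+o(1).
\end{equation}
Moreover, $|a_v-x|\leq r$ on the hinge, so that
\[
\lambda_v(a_v)-\lambda_{v^+}(a_v)=\int_{x_t}^{x_{t+1}}(a_v-x)f_v^{(k)}(x)\,dx=o(1).
\]
Thus $\lambda_v(a_v)=\lambda_{v^+}(a_{v^+})+\eps_t\gamma_{v^+}+o(1)$. For words $v=(\eps_1,\dots,\eps_T)$ of full length we obtain
\[
\lambda_v(a_v)=\Psi(v)+o(1),\qquad\text{where}\quad\Psi(v)=\lambda_\varnothing(0)+\sum_{t=1}^T\eps_t\,\gamma_{(\eps_1,\dots,\eps_{t-1})}.
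\]
On the tail $Z_v$ the $L_p$-norms of $f_v^{(k-1)}$ and $f_v^{(k)}$ are $O(r)$. Therefore $f_v^{(k-1)}=O(r)$ uniformly on $Z_v$, and $f_v^{(k-2)}=\lambda_v(a_v)+o(1)$ there. The terms of $\|f\|^p$ with $l=k-2$ now give $\beta^p\,\E|\Psi|^p\leq1+o(1)$, where the $\eps_t$ are regarded as independent random signs. Since $\E(\eps_t\Psi)=g_t$, H\"older's and Khintchine's inequalities imply
\[
\sum_tg_t^2=\E\Big(\Psi\sum_t\eps_tg_t\Big)\lesssim(\E|\Psi|^p)^{1/p}\Big(\sum_tg_t^2\Big)^{1/2}.
\]
Together with \eqref{eq-B1} this shows that $\|Bf\|\leq c+o(1)$.
\end{proof}

\subsection{Construction of the domain}

The intervals are now replaced by corridors whose widths are proportional to the weights.

\begin{lem}\label{lem-polygon}
For all $T$, $\beta$ and $\eta>0$ there is a domain $O$ in the upper half-plane with the following properties. It is bounded by a simple polygon, $\diam O<\eta$, and $\overline O$ meets the horizontal axis in exactly one side. The space $W^k_p(O)$ carries $G_{T,\beta}$ with constant $\lesssim1$, and all functions $Ag$ vanish near that side.
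\end{lem}

\begin{proof}
{\it Step 1: The polygon.} Fix $r<\eta/(8T+20)$ such that Lemma \ref{lem-wire} applies. Number the words by $n(v)=1,2,\dots$ in depth-first order. Then the words $u\succeq v$ receive consecutive numbers, starting with $n(v)$. Choose $\omega>0$ with $\omega\rho_v<1/4$ for all $v$, and let $0<\kappa<1/4$. Let $U$ be the union of the following open sets:
\begin{itemize}
\item the {\it corridors}, i.e., the interiors of $\{(x,y)\ |\ x\in I_v,\ |y-n(v)|\leq\omega\rho_v(x)/2\}$ for $v\in V$;
\item the {\it shafts} $(x_{t+1}-\kappa,x_{t+1}+\kappa)\times(n(v)-\frac14,n(v'')+\frac14)$ for $|v|=t<T$, where $v''$ is the child of $v$ with the larger number;
\item the {\it stem} $(x_0-\kappa,x_0+\kappa)\times(0,\frac54)$.
\end{itemize}
The shaft of $v$ joins the end of the corridor of $v$ to the starts of the corridors of its two children. Any other corridor at the height of this shaft belongs to a word of length at least $t+2$. It thus lies in $\{|x|\leq|x_{t+1}|-1\}$ and stays away from the shaft. Distinct corridors have disjoint closures, and so have distinct shafts. The stem meets only the corridor of $\varnothing$. Hence $U$ is a thickened tree, bounded by a simple polygon.

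For $0<\delta<1$ let $O=\{(rx,\delta y)\ |\ (x,y)\in U\}$. If $\delta$ is small, then $\diam O<\eta$. Up to a constant factor, $W^k_p(O)$ is isometric to $W^k_p(U)$ with the norm
\[
\|u\|_\delta^p=\omega^{-1}\sum_{|\alpha|\leq k}r^{-\alpha_1p}\,\delta^{-\alpha_2p}\,\|\partial^\alpha u\|^p_{L_p(U)}.
\]
On the closed subspace $W_0=\{u\ |\ \partial_yu=0\}$ this norm does not depend on $\delta$.

{\it Step 2: The map $A$.} Let $f=Ag$ be as in Lemma \ref{lem-wire}. Put $u=f_v(x)$ on the corridor of $v$, $u=P_v(x)$ on the shaft of $v$, and $u=0$ on the stem. These definitions agree on the overlaps, so $u\in W_0$. The corridors contribute $\|f\|^p$ to $\|u\|_\delta^p$, and the shafts contribute $O(\kappa)\|g\|^p$ as $\kappa\to0$. We fix $\kappa$ so small that $\widetilde Ag:=u$ satisfies $\|\widetilde Ag\|_\delta\lesssim\|g\|$.

{\it Step 3: The map $B$.} Let $u\in W_0$. On every corridor and on every shaft, $u$ is a $W^k_p$-function of $x$ alone. These functions are of class $C^{k-1}$ and agree on the overlaps. Hence the restrictions of $u$ to the corridors form an element $f\in\cK_r$ with $\|f\|\leq\|u\|_\delta$. So $u\mapsto Bf$ is an operator of norm $\lesssim1$ from $W_0$ to $G_{T,\beta}$. Since its rank is finite, it has a bounded extension $\widetilde B$ to $W^k_p(U)$, which we fix independently of $\delta$. Note that $\widetilde B\widetilde Ag=g$.

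Let $\delta_n\to0$ and $\|u_n\|_{\delta_n}\leq1$. Then $(u_n)$ is bounded in $W^k_p(U)$, and $\partial_yu_n\to0$ in $L_p(U)$. Every subsequence has a further subsequence that converges weakly to some $u\in W_0$. By weak lower semicontinuity, $u$ has norm at most $1$ in $W_0$. As $\widetilde B$ has finite rank, $\widetilde Bu_n\to\widetilde Bu$ along this subsequence. Hence $\limsup\|\widetilde Bu_n\|\leq\|B\|$. This shows that $\widetilde B$ has norm at most $2\|B\|$ with respect to $\|\cdot\|_\delta$ for all small $\delta$.
\end{proof}

\begin{thm}\label{thm-neg}
Let $k\geq2$, $1<p<\infty$ and $p\neq2$. There is a bounded Jordan domain $\Omega\subset\R^2$ such that $W^k_p(\Omega)$ is not isomorphic to a quotient of $L_p$. In particular, $W^k_p(\Omega)$ is not isomorphic to a complemented subspace of $L_p$ and admits no Sobolev projection.
\end{thm}

\begin{proof}
Let $(T_n,\beta_n)_{n\in\N}$ enumerate all pairs with $T\geq3$ and $\beta\in2^{\Z}$. Take polygons $O_n$ for these pairs from Lemma \ref{lem-polygon}. After horizontal translations we may assume that $\overline{O_n}\subset(4^{-n},2\cdot4^{-n})\times[0,4^{-n})$. Let $\Omega$ be the union of the rectangle $(-1,1)\times(-1,0)$, of all $O_n$, and of their open sides on the horizontal axis. The $O_n$ have disjoint closures and shrink to the origin, so $\partial\Omega$ is a Jordan curve.

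The functions $Ag$ on $O_n$ extend by zero to $\Omega$ without change of norm, and restriction from $\Omega$ to $O_n$ has norm at most $1$. Thus $W^k_p(\Omega)$ carries all $G_{T_n,\beta_n}$ with one constant. Replacing $\beta$ by a neighbouring power of $2$ changes the norm of $G_{T,\beta}$ by a factor of at most $2$. Hence Proposition \ref{prop-model} applies.
\end{proof}

We arrive at the classification \eqref{intro-1}, now without restrictions on $k$ and $p$.

\begin{cor}\label{cor-main}
For $k\in\N$ and $1<p<\infty$ the following are equivalent.
\begin{enumerate}[(i)]
\item $W^k_p(\Omega)$ admits a Sobolev projection for every simply connected domain $\Omega\subset\R^2$.
\item $W^k_p(\Omega)$ is isomorphic to $L_p$ for every simply connected domain $\Omega\subset\R^2$.
\item $W^k_p(\Omega)$ is isomorphic to a quotient of $L_p$ for every bounded Jordan domain $\Omega\subset\R^2$.
\item $k=1$ or $p=2$.
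\end{enumerate}
\end{cor}

\begin{proof}
Lemma \ref{lem-iso} shows that (i) implies (ii), and (ii) trivially implies (iii). By Theorem \ref{thm-neg}, (iii) implies (iv). Finally, (i) holds for $k=1$ by Theorem \ref{thm-pos} and for $p=2$ by orthogonal projection.
\end{proof}

\section{Outlooks}\label{sec-out}

\subsection{Surfaces of bounded geometry}

Since the bounds in Section \ref{sec-red} do not depend on the domain, the localization also works on curved surfaces. A Riemannian surface $\Sigma$ has bounded geometry if its injectivity radius is positive and its curvature is bounded together with all covariant derivatives.

\begin{cor}
Let $\Sigma$ be a connected surface of bounded geometry, and let $\Omega\subset\Sigma$ be nonempty and open. Assume that all components of $\Sigma\setminus\Omega$ have diameter larger than some $\delta\in(0,1]$. Then $W^1_p(\Omega)\cong L_p$ for $1<p<\infty$.
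\end{cor}

\begin{proof}
For every small $r<\delta/2$ there is a cover of $\Sigma$ with bounded overlap by geodesic discs of radius $r$. Their normal coordinates are uniformly bi-Lipschitz, and there is a subordinate partition of unity with uniformly bounded gradients, cf.\ \cite[Section 7.2.1]{Tri}. We use these discs in place of the squares $C_i$ in Step 2 of the proof of Theorem \ref{thm-pos}. Then $W^1_p(\Omega)$ is a retract of an $\ell_p$-sum of spaces $W^1_p(U)$, where the $U$ are simply connected planar domains of diameter at most $1$. By Step 1 of that proof it is a retract of $L_p$. The proof of Lemma \ref{lem-iso} applies in any chart.
\end{proof}

\subsection{Endpoints and bases}

The maximal theorem, Mikhlin's theorem and Burkholder's inequality restrict our arguments to $1<p<\infty$. In particular, Theorem \ref{thm-pos}(ii) does not contain the case $p=1$ treated in \cite{RW}. The domain in Theorem \ref{thm-neg} depends on $k$ and $p$. Its Sobolev space has the bounded approximation property by Theorem \ref{thm-pos}(ii). We do not know whether $W^k_p(\Omega)$, $k\geq2$, has a Schauder basis, or even an unconditional one, for every simply connected planar domain.

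\begin{thebibliography}{ACPP05}

\bibitem[ACPP05]{ACPP}
G.~Alberti, M.~Cs\"ornyei, A.~Pe{\l}czy\'nski, D.~Preiss.
\newblock $BV$ has the bounded approximation property.
\newblock {\em J. Geom. Anal.} 15: 1--7, 2005.

\bibitem[AK06]{AK}
F.~Albiac, N.J.~Kalton.
\newblock {\em Topics in Banach space theory}.
\newblock Graduate Texts in Mathematics 233, Springer, New York, 2006.

\bibitem[Boj88]{Boj}
B.~Bojarski.
\newblock Remarks on Sobolev imbedding inequalities.
\newblock In {\em Complex analysis, Joensuu 1987}, Lecture Notes in Math. 1351, 52--68, Springer, Berlin, 1988.

\bibitem[BK95]{BK}
S.~Buckley, P.~Koskela.
\newblock Sobolev--Poincar\'e implies John.
\newblock {\em Math. Res. Lett.} 2: 577--593, 1995.

\bibitem[Bur84]{Bur}
D.L.~Burkholder.
\newblock Boundary value problems and sharp inequalities for martingale transforms.
\newblock {\em Ann. Probab.} 12: 647--702, 1984.

\bibitem[EH87]{EH}
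W.D.~Evans, D.J.~Harris.
\newblock Sobolev embeddings for generalized ridged domains.
\newblock {\em Proc. London Math. Soc.} 54: 141--175, 1987.

\bibitem[FK23]{FK}
C.~Fefferman, B.~Klartag.
\newblock Linear extension operators for Sobolev spaces on radially-symmetric binary trees.
\newblock arXiv:2301.13792.

\bibitem[Haj99]{Haj}
P.~Haj{\l}asz.
\newblock Pointwise Hardy inequalities.
\newblock {\em Proc. Amer. Math. Soc.} 127: 417--423, 1999.

\bibitem[JL26]{JL}
F.~Jiang, G.K.~Luli.
\newblock Bounded linear Sobolev extension operators on weighted trees via martingales and complemented subspaces of $\ell_p$.
\newblock arXiv:2612.23729.

\bibitem[JMST79]{JMST}
W.B.~Johnson, B.~Maurey, G.~Schechtman, L.~Tzafriri.
\newblock Symmetric structures in Banach spaces.
\newblock {\em Mem. Amer. Math. Soc.} 19, no.~217, 1979.

\bibitem[KP62]{KP}
M.I.~Kadec, A.~Pe{\l}czy\'nski.
\newblock Bases, lacunary sequences and complemented subspaces in the spaces $L_p$.
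\newblock {\em Studia Math.} 21: 161--176, 1962.

\bibitem[PW01]{PW01}
A.~Pe{\l}czy\'nski, M.~Wojciechowski.
\newblock Contribution to the isomorphic classification of Sobolev spaces $L^p_{(k)}(\Omega)$ $(1\leq p<\infty)$.
\newblock In {\em Recent progress in functional analysis (Valencia, 2000)}, 133--142, North-Holland, Amsterdam, 2001.

\bibitem[PW03]{PW03}
A.~Pe{\l}czy\'nski, M.~Wojciechowski.
\newblock Sobolev spaces.
\newblock In {\em Handbook of the geometry of Banach spaces, Vol.~2}, 1361--1423, North-Holland, Amsterdam, 2003.

\bibitem[Pla26]{PSE}
{\em Planar Sobolev extension and trace}.
\newblock Preprint, arXiv:2612.16956.

\bibitem[RW14]{RW}
M.~Roginskaya, M.~Wojciechowski.
\newblock Bounded approximation property for Sobolev spaces on simply-connected planar domains.
\newblock arXiv:1401.7131.

\bibitem[Ros70]{Ros}
H.P.~Rosenthal.
\newblock On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables.
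\newblock {\em Israel J. Math.} 8: 273--303, 1970.

\bibitem[Ste70]{Ste}
E.M.~Stein.
\newblock {\em Singular integrals and differentiability properties of functions}.
\newblock Princeton University Press, Princeton, 1970.

\bibitem[Tri92]{Tri}
H.~Triebel.
\newblock {\em Theory of function spaces II}.
\newblock Monographs in Mathematics 84, Birkh\"auser, Basel, 1992.

\end{thebibliography}

\end{document}
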